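\documentclass[prd,onecolumn,nofootinbib,amsmath,amssymb,floatfix]{revtex4}
\usepackage{bm,booktabs}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{The Constituent Gluon Model Beyond the Leading-Order Vertex: Open-Charm Decays of $c\bar cg$ Mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the open-charm decays of charmonium hybrids with a transverse electric constituent gluon, using the complete Dirac vertex for $g\to q\bar q$ instead of its nonrelativistic limit. The vertex needs no new parameter. Its chromomagnetic term lifts the rule that forbids two $S$-wave mesons, even for infinitely heavy quarks. With oscillator wave functions and the masses and coupling of Huang \emph{et al.}, the $D^{(*)}\bar D^{(*)}$ widths lie between 3 and 8~MeV for the $1^{--}$ and $(0,1,2)^{-+}$ states and exceed 2.4~MeV for the $2^{++}$, $(1,2,3)^{+-}$ multiplet. At leading order each of these channels is below 0.01~MeV. The same term determines the $\Sigma_u^-$ transition potential, which Born--Oppenheimer studies have had to parametrize. We also prove an upper limit on these widths for arbitrary wave functions. In the $D\bar D_1$ channels, the ratio of the squared threshold couplings of the broad and narrow doublets falls from 2 to below 1.15. The exotic $1^{-+}$ state and the upper $2^{+-}$ state should be sought in $D\bar D^*$ and $D^*\bar D^*$.
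\end{abstract}

\maketitle

\section{Introduction}

Quantum Chromodynamics (QCD) allows mesons in which the gluon field is excited. Lattice QCD places the lightest such hybrids of the charm sector near 4.2--4.3~GeV, with the quantum numbers of a $c\bar c$ pair coupled to a $1^{+-}$ excitation~\cite{Liu:2012}. In the constituent gluon model this excitation is a transverse electric (TE) gluon, and the hybrid decays when the gluon turns into a light $q\bar q$ pair.

Huang, Miu, Chen, Hu and Tan recently used this model to obtain the masses and two-body widths of the ground $c\bar cg$ states~\cite{Huang:2026}. They proposed $D\bar D_1$ and $D\bar D_2^*$ as search channels for the exotic $1^{-+}$ and $2^{+-}$ hybrids. At their preferred gluon mass $m_g=450$~MeV, however, both channels are closed. A selection rule removes the decays into two $S$-wave mesons ($S+S$), so that thirteen of their fourteen TE states have no appreciable width. That rule relies on the nonrelativistic limit of the pair-creation vertex, although the created quarks have momenta of two to three times their mass.

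Earlier work on these decays is of four kinds. Constituent gluon~\cite{Tanimoto:1982,LeYaouanc:1985,Kou:2005,Farina:2020,Qian:2026} and flux-tube~\cite{Close:1995} calculations create the pair in a spin triplet and find $S+S$ suppressed. Page traced this to an exchange symmetry and listed relativistic effects among the ways it could fail~\cite{Page:1997}. Born--Oppenheimer (BO) analyses show that $S+S$ is allowed if the pair is a spin singlet, and they fix the ratios among the channels~\cite{Bruschini:2023,Braaten:2024,Tarrus:2024}. They do not fix the strength, which has been modeled by a phenomenological pair creation~\cite{Bruschini:2021}, or by potentials based on dimensional analysis and on ordinary string breaking~\cite{Tarrus:2024}. An exploratory lattice calculation finds large $S+S$ widths for the $1^{-+}$ state~\cite{Shi:2023}. Finally, relativistic calculations exist for light hybrids~\cite{Poplawski:2005,Zhang:2026}. The closest to ours is that of Zhang, Wan and Qiao~\cite{Zhang:2026}, who isolated the spin-singlet part of the complete vertex and used it to lift a recoupling zero in the $\phi\phi$ decay of a light $0^{-+}$ hybrid.

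In this work we apply the complete vertex to the $c\bar cg$ system, without expanding in the light-quark velocity. We recover the known BO selection rules and ratios, which serves as a check. To our knowledge, four results are new: absolute $S+S$ widths from the quark--gluon coupling, with analytic bounds; the corresponding static transition potential; an upper limit valid for all wave functions; and the change of the threshold couplings to an $S$-wave and a $P$-wave meson ($S+P$).

These results matter for experiment. BESIII has looked for the $1^{-+}$ state in $\eta^{(\prime)}\eta_c$~\cite{BESIII:2025}, and the branching fraction of such a mode depends on whether open-charm decays compete with it below the $D\bar D_1$ threshold.

Section~\ref{sec2} contains the derivations. Section~\ref{sec3} gives the numerical values and compares them with other approaches, and Sec.~\ref{sec4} summarizes.

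\section{Theoretical framework}
\label{sec2}

\subsection{Wave function}

Let the $c$, $\bar c$ and $g$ carry momenta $\bm q-\bm k/2$, $-\bm q-\bm k/2$ and $\bm k$. We use the coupling scheme of Ref.~\cite{Huang:2026} and write $\ell$, $L$, $S$ for its $L_{q\bar q}$, $L_g$, $S_{q\bar q}$. The orbital motion and the gluon polarization are described by a normalized vector function $\bm\Psi_M(\bm q,\bm k)$ of angular momentum $(L,M)$. It is coupled to the $c\bar c$ spin $S$ to give $J$. A TE gluon with $J_g=1$ has $\bm\Psi=\bm k\times\bm\psi(\bm q,|\bm k|)$, so that
\begin{equation}
\bm k\cdot\bm\Psi=0,\qquad \bm\Psi(\bm q,-\bm k)=-\bm\Psi(\bm q,\bm k),\qquad \bm\Psi(-\bm q,\bm k)=(-1)^\ell\,\bm\Psi(\bm q,\bm k).
\label{eq:TE}
\end{equation}
The fourteen ground states form four multiplets, which we label as in Ref.~\cite{Berwein:2015}:
\begin{equation}
\begin{aligned}
H_1\ (\ell=0,L=1)&:\ 1^{--},\,(0,1,2)^{-+}, &\qquad H_2\ (\ell=1,L=1)&:\ 1^{++},\,(0,1,2)^{+-},\\
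H_3\ (\ell=1,L=0)&:\ 0^{++},\,1^{+-}, & H_4\ (\ell=1,L=2)&:\ 2^{++},\,(1,2,3)^{+-}.
\end{aligned}
\end{equation}

The final mesons $B=c\bar q$ and $C=q\bar c$ have momenta $\bm P$ and $-\bm P$. As in Refs.~\cite{Huang:2026,Farina:2020,Qian:2026}, they are quark-model states set in motion by a Galilean boost. The created quark and antiquark have mass $m$ and momenta $\bm p_{1}=\bm k/2+\bm t$ and $\bm p_2=\bm k/2-\bm t$. Momentum conservation gives $\bm q=\bm P+\bm t$, and the final spatial wave function is
\begin{equation}
\Phi=\phi_C(\bm p_1+x\bm P)\,\phi_B(\bm p_2-x\bm P),\qquad x=\frac{m}{m+m_c},
\end{equation}
with $\phi_{B,C}$ real and normalized.

\subsection{Two body decay mechanism}

The decay is generated by $H_I=-g\int d^3x\,\psi_q^\dagger\,\bm\alpha\cdot\bm A^a(\lambda^a/2)\,\psi_q$. For $E=\sqrt{m^2+p^2}$ define
\begin{equation}
h(p^2)=\frac{1}{2E(E+m)},\qquad w=\sqrt h,\qquad N=(E+m)\,w,\qquad \bm n=w\,\bm p .
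\end{equation}
Then $N^2+\bm n^2=1$, and the unit-normalized spinors are $u=(N\xi,\ \bm\sigma\cdot\bm n\,\xi)$ and $v=(\bm\sigma\cdot\bm n\,\eta,\ N\eta)$. Writing $u^\dagger(\bm p_1)\,\bm\alpha\cdot\bm\epsilon\;v(\bm p_2)=\xi^\dagger\mathcal V\eta$ and multiplying out the Pauli matrices, we have exactly
\begin{align}
\mathcal V&=N_1N_2\,\bm\sigma\cdot\bm\epsilon+(\bm\sigma\cdot\bm n_1)(\bm\sigma\cdot\bm\epsilon)(\bm\sigma\cdot\bm n_2)
=\bm\sigma\cdot T\bm\epsilon-i\,\bm\epsilon\cdot(\bm n_1\times\bm n_2),
\label{eq:vertex}\\
T_{ij}&=d\,\delta_{ij}+n_{1i}n_{2j}+n_{2i}n_{1j},\qquad d=N_1N_2-\bm n_1\cdot\bm n_2 .
\end{align}
The leading-order vertex of Refs.~\cite{Huang:2026,Farina:2020,Qian:2026} is the case $N_i=1$, $\bm n_i=0$. The last term of Eq.~(\ref{eq:vertex}) is the singlet piece used in Ref.~\cite{Zhang:2026}. Since $\bm n_1\times\bm n_2=w_1w_2\,\bm t\times\bm k$, it couples the relative momentum of the pair to the chromomagnetic field $\bm k\times\bm\epsilon$. It does not contain the heavy-quark mass.

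The matrices $1/\sqrt2$ and $\sigma_i/\sqrt2$ are the normalized singlet and triplet states of the pair. Including the color overlap $2/3$ and the factor $(2\pi)^{-3/2}(2\omega)^{-1/2}$ for a gluon of energy $\omega$, the singlet and triplet amplitudes for one light flavor are, up to phases,
\begin{equation}
\mathcal M_s=\mathcal C\!\int\!\frac{d^3t\,d^3k}{\sqrt\omega}\,\Phi\,(\bm n_1\times\bm n_2)\cdot\bm\Psi(\bm P+\bm t,\bm k),\qquad
\bm{\mathcal M}_t=\mathcal C\!\int\!\frac{d^3t\,d^3k}{\sqrt\omega}\,\Phi\;T\bm\Psi(\bm P+\bm t,\bm k),
\label{eq:amp}
\end{equation}
where $\mathcal C^2=2\alpha_s/(9\pi^2)$. We associate with them the reduced widths
\begin{equation}
\Gamma_{s,t}=2\pi\mu P\int d\Omega_P\,|\mathcal M_{s,t}|^2,\qquad \mu=E_BE_C/M_A ,
\end{equation}
where $M_A$ is the hybrid mass.

\subsection{Decays into two $S$-wave mesons}

We first apply the exchange argument of Ref.~\cite{Page:1997} to the complete vertex. The substitution $\bm k\to-\bm k$ sends $(\bm p_1,\bm p_2)$ to $(-\bm p_2,-\bm p_1)$. It leaves $T$ unchanged, reverses $\bm n_1\times\bm n_2$ and $\bm\Psi$, and interchanges $\phi_B$ and $\phi_C$. Split $\Phi=\Phi_++\Phi_-$ into parts even and odd under this interchange. Then only $\Phi_+$ contributes to $\mathcal M_s$, and only $\Phi_-$ to $\bm{\mathcal M}_t$. For $\phi_B=\phi_C$ the triplet amplitude therefore vanishes to all orders in $p/m$, and $\mathcal M_s$ is the whole amplitude. This covers $D\bar D$ and $D^*\bar D^*$, and also $D\bar D^*$ when $\phi_D=\phi_{D^*}$.

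Rotational invariance gives $\mathcal M_s\propto Y_{LM}(\hat{\bm P})$. Reversing all momenta and using Eq.~(\ref{eq:TE}) gives $\mathcal M_s(-\bm P)=(-1)^{\ell+1}\mathcal M_s(\bm P)$. Hence $L+\ell$ must be odd, and $H_2$ stays decoupled. Recoupling the four spins with the light pair in a singlet gives the probabilities $(\frac14,0,\frac34)$ for $S=0$ and $(0,\frac12,\frac12)$ for $S=1$. Adding $u\bar u$ and $d\bar d$ creation,
\begin{equation}
\big(\Gamma_{D\bar D},\ \Gamma_{D\bar D^*+\mathrm{c.c.}},\ \Gamma_{D^*\bar D^*}\big)=
\begin{cases}(\tfrac12,\ 0,\ \tfrac32)\,\Gamma_s, & S=0,\\ (0,\ 1,\ 1)\,\Gamma_s, & S=1,\end{cases}
\label{eq:weights}
\end{equation}
with $\Gamma_s$ taken at the momentum of each channel. These are the BO selection rules and ratios~\cite{Bruschini:2023,Braaten:2024}. What Eq.~(\ref{eq:amp}) adds is the value of $\Gamma_s$.

It also gives the BO transition potential. Take the static limit $x=0$, a common $\phi$, and a product form $\bm\Psi=\chi(k)\,\bm k\times\bm\psi(\bm q)$. Let $\theta$ be the angle between $\bm k$ and $\bm t$. Averaging over the azimuth of $\bm k$ about $\bm t$ gives
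\begin{equation}
(\bm t\times\bm k)\cdot(\bm k\times\bm\psi)\ \to\ -k^2\sin^2\theta\;\bm t\cdot\bm\psi .
\label{eq:azimuth}
\end{equation}
After a Fourier transformation of $\bm\psi$ to the $c\bar c$ separation $\bm r$,
\begin{gather}
\mathcal M_s=i\int\frac{d^3r}{(2\pi)^{3/2}}\,e^{-i\bm P\cdot\bm r}\,V(r)\;\hat{\bm r}\cdot\bm\psi(\bm r),\nonumber\\
V(r)=4\pi\int_0^\infty dt\,t^3j_1(tr)F(t),\qquad
F(t)=\mathcal C\int\frac{d^3k}{\sqrt\omega}\,k^2\sin^2\theta\;\chi(k)\,w_1\phi(p_1)\,w_2\phi(p_2).
\label{eq:V}
\end{gather}
Only $\hat{\bm r}\cdot\bm\psi$, the $\Sigma_u^-$ component of the hybrid, appears. Thus $V$ is the $\Sigma_u^-$ transition potential for one flavor.

Two observations fix its sign and will be used again below. First, $d^3k\,k^2\sin^2\theta\propto k^4dk\,\sin^3\theta\,d\theta$ is the volume element in \emph{five} dimensions. Second, $w$ is a positive superposition of Gaussians $e^{-\lambda p^2}$. This follows from Bernstein's theorem, because $E^{-1/2}$ and $(E+m)^{-1/2}$ are completely monotone in $p^2$. The same holds for $\omega^{-1/2}$, whether $\omega$ is constant or equals $\sqrt{m_g^2+k^2}$. If $\chi$ and $\phi$ are positive superpositions of Gaussians, the five-dimensional Gaussian integral shows that $F$ is one too. Each component $e^{-\gamma t^2}$ of $F$ contributes a positive multiple of $r\,e^{-r^2/4\gamma}$ to $V$. Hence $V(r)>0$ for all $r>0$, and $V$ starts linearly, as the multipole expansion requires~\cite{Tarrus:2024}.

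\subsection{Widths for oscillator wave functions}

Let $G(p;b)=(\pi b^2)^{-3/4}e^{-p^2/2b^2}$. We take $\phi=G(p;\beta)$, $\chi=G(k;\beta_g)/\beta_g$, and
\begin{equation}
\psi_i=e_i\,G(q;\beta_Q)\quad(\ell=0),\qquad \psi_i=\frac{\sqrt2}{\beta_Q}\,c_{ij}q_j\,G(q;\beta_Q)\quad(\ell=1).
\end{equation}
Here $\bm e$ and $c_{ij}$ have unit norm, with $c_{ij}=\delta_{ij}/\sqrt3$ for $H_3$ and $c_{ij}$ symmetric and traceless for $H_4$. We keep the recoil, $x\ne0$, and take $\omega$ constant as in Ref.~\cite{Huang:2026}. Define
\begin{equation}
\Delta^2=\beta^2+2\beta_Q^2,\quad \tau=\frac{\beta\beta_Q}{\Delta},\quad a=\frac{\beta^2+2x\beta_Q^2}{\Delta^2},\quad
\frac1{\kappa^2}=\frac1{\beta_g^2}+\frac1{2\beta^2},\quad \zeta^2=\tau^2+\frac{\kappa^2}{4}.
\end{equation}
Completing the squares gives
\begin{equation}
\chi\,\Phi\,G(|\bm P+\bm t|;\beta_Q)=\mathcal N f_\kappa(\bm k)f_\tau(\bm t+a\bm P),\qquad
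\mathcal N=\frac{8\kappa^3\beta_Q^{3/2}}{\beta_g^{5/2}\Delta^3}\,e^{-(1-x)^2P^2/\Delta^2},
\end{equation}
where $f_b$ is the normalized Gaussian density with variance $b^2$ per component. Equation~(\ref{eq:azimuth}) therefore still applies. Define $W(t)$ and $\overline W(P)$ by
\begin{equation}
\int d^3k\,f_\kappa\,k^2\sin^2\theta\;w_1w_2=2\kappa^2W(t),\qquad
\int d^3t\,f_\tau(\bm t+a\bm P)\,W(t)\,\bm t=-a\bm P\,\overline W .
\end{equation}
For $H_1$ we obtain $\mathcal M_s=2\,\mathcal C\mathcal N\omega^{-1/2}\kappa^2a\,\overline W\,\bm e\cdot\bm P$, and so
\begin{equation}
\Gamma_s^{H_1}=\frac{4096}{27}\,\frac{\alpha_s}{\omega}\,\frac{a^2\kappa^{10}\beta_Q^3}{\beta_g^5\Delta^6}\;\mu P^3\,e^{-2(1-x)^2P^2/\Delta^2}\;\overline W^{\,2}.
\label{eq:H1}
\end{equation}
All relativistic factors are contained in $\overline W$. We now show that
\begin{equation}
h(\bar s)\le\overline W\le h\big(\tfrac35\bar s\big),\qquad \bar s=5\zeta^2+a^2P^2 .
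\label{eq:window}
\end{equation}

The $\bm k$ integral is five-dimensional, as noted above. So is the $\bm t$ integral, because its angular part obeys $\int_{-1}^1y\,e^{zy}dy=\frac z2\int_{-1}^1(1-y^2)\,e^{zy}dy$ with $z=taP/\tau^2$. Consequently
\begin{equation}
\overline W=\E\big[\sqrt{h(s_1)h(s_2)}\,\big],\qquad s_{1,2}=|\tilde k/2\pm\tilde t\,|^2 ,
\end{equation}
where $\E$ is the average over two independent Gaussian vectors in $\mathbb R^5$. The vector $\tilde k$ has mean zero and variance $\kappa^2$ per component, and $\tilde t$ has a mean of length $aP$ and variance $\tau^2$ per component. The variables $s_1$ and $s_2$ have the same distribution, with mean $\bar s$. Since $\ln h(s)$ is convex, Jensen's inequality gives $\overline W\ge\exp\E[\ln h(s_1)]\ge h(\bar s)$.

For the upper bound, the Cauchy--Schwarz inequality gives $\overline W\le\E[h(s_1)]$. The representation
\begin{equation}
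h(s)=\frac m\pi\int_0^\infty\frac{du}{(u^2+m^2)(u^2+m^2+s)}
\end{equation}
shows that $h$ is an increasing concave function of $1/s$, so $\E[h(s_1)]\le h(1/\E[s_1^{-1}])$. It remains to bound an inverse moment, an estimate familiar in statistics~\cite{Casella:1982}. The variable $s_1/\zeta^2$ is a $\chi^2$ variable with $5+2I$ degrees of freedom, where $I$ is Poisson distributed with mean $\bar I=a^2P^2/2\zeta^2$. Using $\E[1/\chi_n^2]=1/(n-2)$ and $\bar I\,\E[f(I)]=\E[I f(I-1)]$,
\begin{equation}
\bar s\;\E[s_1^{-1}]=\E\Big[\frac{5}{3+2I}+\frac{2I}{1+2I}\Big]\le\frac53 .
\end{equation}
The bracket equals $5/3$ for $I=0,1$, equals $53/35$ for $I=2$, and is below $14/9$ afterwards. This proves Eq.~(\ref{eq:window}).

For $\ell=1$ we need one more moment. The function $W(t)$ is a positive superposition of Gaussians. A component $e^{-\gamma t^2}$ multiplies both the mean and the variance of $f_\tau$ by $\rho=(1+2\gamma\tau^2)^{-1}$. Therefore
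\begin{equation}
\int d^3t\,f_\tau(\bm t+a\bm P)\,W\,t_i(t_j+P_j)=\overline W\big[\tau^2\delta_{ij}-a(1-\hat a)P_iP_j\big],
\end{equation}
where $\hat a(P)$ is an average of $a\rho$ with positive weights, so that $0<\hat a\le a<1$. The angular mean of $|c_{ij}\hat P_i\hat P_j|^2$ is $2/15$ for $H_4$. At equal $P$ and $\mu$ we find
\begin{equation}
\Gamma_s^{H_4}=\frac{4(1-\hat a)^2P^2}{5\beta_Q^2}\,\Gamma_s^{H_1},\qquad
\Gamma_s^{H_3}=\frac{2}{\beta_Q^2P^2}\Big[\frac{3\tau^2}{a}-(1-\hat a)P^2\Big]^2\Gamma_s^{H_1}.
\label{eq:H34}
\end{equation}
Setting $\hat a=a$ and $\overline W=h(\bar s)$ gives a lower bound for $H_4$.

\subsection{An upper limit for arbitrary wave functions}

We now assume only Eq.~(\ref{eq:TE}), and allow any $\omega(k)$ and $\phi_B\neq\phi_C$. By rotational invariance the $2L+1$ functions $\omega^{-1/2}\bm\Psi_M$ are orthogonal and have the same squared norm $\langle\omega^{-1}\rangle$. For the same reason $\Gamma_s=8\pi^2\mu P\sum_M|\mathcal M_s|^2/(2L+1)$. Bessel's inequality applied to Eq.~(\ref{eq:amp}) then gives
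\begin{equation}
\Gamma_s\le\Gamma_*\int d^3p_1d^3p_2\,\Phi_+^2\,|\bm n_1\times\bm n_2|^2,\qquad
\Gamma_*=\frac{16\,\alpha_s\,\mu P}{9(2L+1)}\,\langle\omega^{-1}\rangle .
\end{equation}
Let $\varrho=(\phi_B^2+\phi_C^2)/2$. By the Cauchy--Schwarz inequality, $\Phi_+^2\le\varrho(\bm p_1+x\bm P)\,\varrho(\bm p_2-x\bm P)$. The integral is thus at most $(\Tr\,\Theta)^2-\Tr\,\Theta^2\le\frac23(\Tr\,\Theta)^2$, where $\Theta_{ij}=\int d^3p\,\varrho(\bm p+x\bm P)\,n_in_j$. Moreover $\bm n^2=(1-m/E)/2$ is concave in $p^2$. If $\langle p^2\rangle$ is the second moment of $\varrho$, it follows that
\begin{equation}
\Gamma_s\le\frac23\,\nu^2\,\Gamma_*,\qquad \nu=\frac12\Big(1-\frac{m}{\sqrt{m^2+\langle p^2\rangle+x^2P^2}}\Big).
\label{eq:ceiling}
\end{equation}
Together with Eq.~(\ref{eq:weights}), this limits the $D\bar D$ and $D^*\bar D^*$ widths of every TE hybrid.

For $D\bar D^*$ with unequal wave functions the triplet also contributes. For a real unit vector $\bm\epsilon$, $\mathcal V$ is a block of the unitary matrix $\bm\alpha\cdot\bm\epsilon$, so $|T\bm\epsilon|^2\le\frac12\Tr\,\mathcal V^\dagger\mathcal V\le1$. There are two transverse polarizations, and $\int\Phi_-^2=(1-\mathcal I^2)/2$ with $\mathcal I=\langle\phi_D|\phi_{D^*}\rangle$. Bessel's inequality therefore gives $\Gamma_t\le(1-\mathcal I^2)\Gamma_*$.

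For the $1^{-+}$ state, parity and $L=1$ force the triplet amplitude into a $P$ wave. Its projection on total meson spin 1 has modulus $3\big\{\begin{smallmatrix}1&1&1\\1&1&1\end{smallmatrix}\big\}=\frac12$. The overlap with one pseudoscalar--vector channel is then $1/\sqrt2$ for the triplet and $1/2$ for the singlet. The triangle inequality and a sum over the four charge channels give
\begin{equation}
\Gamma(1^{-+}\to D\bar D^*+\mathrm{c.c.})\le\Big(\sqrt{\tfrac23}\;\nu+\sqrt{\tfrac12(1-\mathcal I^2)}\Big)^2\,\Gamma_* .
\label{eq:ceiling2}
\end{equation}

\subsection{Threshold couplings to $S+P$ mesons}

Consider $H_1$ at $P=0$, with $\bm\Psi=\psi(q)\chi(k)\,\bm k\times\bm e$. Let $C$ be a $P$-wave meson with wave function $p_i\varphi(p)$. Write $\langle\!\langle\cdots\rangle\!\rangle$ for the integral over $\bm t$ and $\bm k$ with the rotationally invariant weight $\mathcal C\omega^{-1/2}\psi(t)\chi(k)\varphi(p_1)\phi(p_2)$. The amplitude is the spin matrix $X_i/\sqrt2$, where $X_i=\langle\!\langle p_{1i}\mathcal V\rangle\!\rangle$ and $\bm\epsilon=\bm k\times\bm e$. With $\bm b=\bm p_1\times\bm p_2$, Eq.~(\ref{eq:vertex}) becomes
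\begin{equation}
\mathcal V=d\,\bm\sigma\cdot(\bm k\times\bm e)-w_1w_2\big[(\bm e\cdot\bm b)\,\bm\sigma\cdot(\bm p_1-\bm p_2)+i\,\bm e\cdot(\bm b\times\bm k)\big].
\end{equation}
The rotational averages are $p_{1i}k_j\to\frac13\delta_{ij}\,\bm p_1\cdot\bm k$, $\ p_{1i}(p_1-p_2)_jb_l\to-\frac16\epsilon_{ijl}b^2$, and $p_{1i}(\bm b\times\bm k)_j\to-\frac13\delta_{ij}b^2$. They give
\begin{equation}
\bm X=-\tfrac13\big(U-\tfrac12Z\big)\,\bm\sigma\times\bm e+\tfrac i3Z\,\bm e,\qquad
U=\langle\!\langle d\,\bm p_1\cdot\bm k\rangle\!\rangle,\qquad Z=\langle\!\langle w_1w_2\,b^2\rangle\!\rangle .
\end{equation}
The components with light-quark angular momentum $j=\frac12$ and $\frac32$ are $\bm e_{1/2}=\frac13\bm\sigma(\bm\sigma\cdot\bm e)$ and $\bm e_{3/2}=\bm e-\bm e_{1/2}$. Their squared norms, traced over spin, are $2/3$ and $4/3$, and $\bm\sigma\times\bm e=i(2\bm e_{1/2}-\bm e_{3/2})$. The couplings to the two doublets are therefore, up to phases,
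\begin{equation}
\mathcal M_{1/2}=\sqrt{\tfrac4{27}}\,(U-Z),\qquad \mathcal M_{3/2}=\sqrt{\tfrac2{27}}\,\big(U+\tfrac12Z\big),\qquad
R\equiv\frac{\mathcal M_{1/2}^2}{\mathcal M_{3/2}^2}=2\Big(\frac{U-Z}{U+Z/2}\Big)^2 .
\label{eq:SP}
\end{equation}
The leading-order vertex has $Z=0$ and $R=2$, for any radial function common to the two doublets.

For oscillator wave functions, $\varphi=\sqrt2\,\phi/\beta$. The weight is then proportional to $f_\kappa(\bm k)f_\tau(\bm t)$ and symmetric in $\bm p_1,\bm p_2$, so $\bm p_1\cdot\bm k$ may be replaced by $k^2/2$. Dropping the common normalization, and using $\E$ for this three-dimensional Gaussian average,
\begin{equation}
U=\tfrac12\E[k^2d],\qquad U_0=\tfrac32\kappa^2,\qquad Z=6\tau^2\kappa^2\,\overline W(0),
\end{equation}
where $U_0$ is the leading-order value of $U$. The integral $\overline W$ that opens the $S+S$ channels thus also splits the two doublets. With the normalizations restored, this reads
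\begin{equation}
\lim_{P\to0}\frac{\mathcal M_s}{\bm e\cdot\bm P}=\frac{a\beta}{\sqrt6\,\tau^2}\big(\sqrt2\,\mathcal M_{3/2}-\mathcal M_{1/2}\big),
\label{eq:relation}
\end{equation}
in which $\alpha_s$, $\omega$ and $\beta_g$ do not appear.

Two inequalities control $U$. Let $\bm t_\perp$ be the part of $\bm t$ transverse to $\bm k$. Then $b^2=k^2t_\perp^2$, and the Cauchy--Schwarz inequality gives $E_1E_2-\bm p_1\cdot\bm p_2>2t_\perp^2$. Hence $d>2w_1w_2t_\perp^2$, so $U>Z$. Next, $2(1-d)=(N_1-N_2)^2+|\bm n_1+\bm n_2|^2$, so that
\begin{equation}
U_0-U\ \ge\ \tfrac14\E\big[(\bm k\cdot(\bm n_1+\bm n_2))^2\big]\ \ge\ \big(\E[\bm k\cdot\bm n_1]\big)^2 .
\end{equation}
At fixed $\bm p_1$ the mean of $\bm k$ is $\kappa^2\bm p_1/2\zeta^2$. Jensen's inequality with weight $p_1^2$ gives $\E[p_1^2w_1]\ge3\zeta^2\sqrt{h(5\zeta^2)}$. Combining these with Eq.~(\ref{eq:window}),
\begin{equation}
\frac Z{U_0}<\frac U{U_0}\le1-\tfrac32\kappa^2h(5\zeta^2),\qquad 4\tau^2h(5\zeta^2)\le\frac Z{U_0}\le4\tau^2h(3\zeta^2).
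\label{eq:UZ}
\end{equation}

\section{Numerical results and discussions}
\label{sec3}

\subsection{Parameters}

Every number below follows by substitution into the formulas of Sec.~\ref{sec2}; no numerical integration or fit is involved. From Ref.~\cite{Huang:2026} we take $m=0.313$~GeV, $m_c=1.752$~GeV, $\omega=m_g=0.45$~GeV, and the hybrid masses of its Table~III. Its running coupling at the reduced mass $m/2$ is $\alpha_s=0.5365$. That paper does not list its wave functions, so we use $\beta_Q=0.43$, $\beta_g=0.62$ and $\beta=0.52$~GeV for all states. These are rounded from Ref.~\cite{Qian:2026}, with $\beta$ averaged over the spin states of $D$ and $D^*$. The meson masses are $m_D=1.867$ and $m_{D^*}=2.009$~GeV.

In GeV units, $a=0.5099$, $\tau^2=0.0781$ and $\kappa^2=0.2247$, and Eq.~(\ref{eq:H1}) becomes
\begin{equation}
\Gamma_s^{H_1}=0.0891\,\mu P^3e^{-2.249P^2}\,\overline W^{\,2},\qquad \bar s=0.671+0.260P^2 .
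\end{equation}
For example, $1^{-+}\to D^*\bar D^*$ has $P=0.643$, $\mu=1.055$ and $0.427\le\overline W\le0.625$, which gives a width between 1.8 and 3.9~MeV. Table~\ref{tab:SS} collects the results.

The widths scale as $\alpha_s/\omega$. If $\omega=\sqrt{m_g^2+k^2}$ is preferred, Jensen's inequality applies to this factor as well. The lower bounds then hold after multiplication by $m_g/\sqrt{m_g^2+5\kappa^2}=0.39$.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.35}\setlength{\tabcolsep}{9pt}
\caption{$S+S$ widths with the complete vertex, in MeV. A pair $(\Gamma_{\min},\Gamma_{\max})$ gives the bounds from Eq.~(\ref{eq:window}) at fixed parameters, rounded outward. ``0'' denotes a selection rule. With the leading-order vertex, each of these channels is zero or below 0.01~MeV~\cite{Huang:2026}.}
\label{tab:SS}
\begin{tabular}{ccccccc}
\toprule
 & $J^{PC}$ & Mass & $D\bar D$ & $D\bar D^*+\mathrm{c.c.}$ & $D^*\bar D^*$ & Sum\\
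\midrule
$H_1$ & $1^{--}$ & 4225 & (0.7, 1.6) & 0 & (2.7, 5.9) & (3.4, 7.4)\\
 & $0^{-+}$ & 4139 & 0 & (1.8, 4.0) & (1.2, 2.8) & (3.1, 6.8)\\
 & $1^{-+}$ & 4219 & 0 & (1.8, 4.0) & (1.8, 3.9) & (3.6, 7.8)\\
 & $2^{-+}$ & 4241 & 0 & (1.7, 3.9) & (1.8, 4.0) & (3.6, 7.9)\\
\midrule
$H_4$ & $2^{++}$ & 4297 & $>0.6$ & 0 & $>1.7$ & $>2.4$\\
 & $1^{+-}$ & 4310 & 0 & $>1.4$ & $>1.2$ & $>2.6$\\
 & $2^{+-}$ & 4315 & 0 & $>1.4$ & $>1.2$ & $>2.6$\\
 & $3^{+-}$ & 4324 & 0 & $>1.4$ & $>1.2$ & $>2.7$\\
\midrule
$H_2$ & $1^{++},(0,1,2)^{+-}$ & 4219--4280 & 0 & 0 & 0 & 0\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Decay properties}

\subsubsection{$c\bar cg$ states with $\ell=0$}

All four $H_1$ states acquire widths of several MeV, more than two orders of magnitude above the leading-order $S+S$ values. At 4219~MeV the $1^{-+}$ state lies below the $D\bar D_1$ threshold, which is near 4.29~GeV. Its nonstrange two-body open-charm decays are then $D\bar D^*$ and $D^*\bar D^*$ in a $P$ wave, at similar rates. The $1^{--}$ state has a $D\bar D$ width of about 1~MeV. A $D\bar D$ signal of the $\psi(4230)$ was taken in Ref.~\cite{Qian:2026} as evidence against a pure TE hybrid, but a signal of this size is compatible with one.

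For heavier $H_1$ states the $S+P$ channels open. Equation~(\ref{eq:UZ}) gives $U/U_0\le0.839$ and $0.149\le Z/U_0\le0.217$. Relative to leading order (LO) with the same wave functions, the threshold couplings obey
\begin{equation}
\frac{\mathcal M_{1/2}^2}{\mathcal M_{1/2,\rm LO}^2}<0.48,\qquad \frac{\mathcal M_{3/2}^2}{\mathcal M_{3/2,\rm LO}^2}<0.90,\qquad R<1.15 .
\end{equation}
The leading-order vertex thus overestimates the threshold rates into the broad doublet, $D_0^*(2300)$ and $D_1(2430)$, by more than a factor of two.

Heavy-spin recoupling assigns the weight $\frac32(2S+1)\big\{\begin{smallmatrix}1/2&j&J\\1&S&1/2\end{smallmatrix}\big\}^2$ to a $D$ accompanied by a member of doublet $j$. For $j=(\frac12,\frac32)$ the weights are $(\frac14,\frac14)$ for $1^{--}$ and $(\frac12,\frac18)$ for $1^{-+}$. We identify $D_1(2430)$ with $j=\frac12$ and $D_1(2420)$ with $j=\frac32$. At equal small momenta, the ratio of the $D\bar D_1(2430)$ and $D\bar D_1(2420)$ widths then falls from 2 to below 1.15 for $1^{--}$, and from 8 to below 4.6 for $1^{-+}$. The narrow meson, which is easier to reconstruct, gains in relative weight.

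\subsubsection{$c\bar cg$ states with $\ell=1$}

The four $H_4$ states decay into $S+S$ in a $D$ wave, while the four $H_2$ states do not. The two exotic $2^{+-}$ hybrids, only 35~MeV apart, can therefore be told apart. The one recommended in Ref.~\cite{Huang:2026} belongs to $H_2$ and lies below the $D\bar D_2^*$ threshold at $m_g=450$~MeV. The other has a width above 2.6~MeV into $D\bar D^*$ and $D^*\bar D^*$, and is the better open-charm target.

For $H_3$, the bracket in Eq.~(\ref{eq:H34}) is positive for $P<0.67$~GeV and negative for $P>0.97$~GeV, so the amplitude has a zero in between. The $D^*\bar D^*$ and $D\bar D^*$ momenta of these states, about 0.78 and 0.94~GeV, lie in this interval. We therefore give no lower bound for those channels.

\subsection{Comparison with Born--Oppenheimer and lattice results}

For oscillator wave functions, Eq.~(\ref{eq:V}) has the slope
\begin{equation}
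V'(0)=\frac{2g}{3\sqrt\omega}\,\frac{\kappa^5\beta^2}{\pi^{3/4}\beta_g^{5/2}}\;\overline W ,
\end{equation}
where $\overline W$ obeys Eq.~(\ref{eq:window}) with $\bar s=5(\beta^2/2+\kappa^2/4)$. The isoscalar slope $\sqrt2\,V'(0)$ lies between 0.012 and 0.018~GeV$^2$. The trial potentials of Ref.~\cite{Tarrus:2024} assume 0.04 or 0.32~GeV$^2$ and lead to nonstrange $H_1$ widths of 24--36~MeV. Dissociation of the constituent gluon gives a weaker coupling than these.

The lattice study finds $\Gamma(1^{-+}\to D\bar D^*)=88(18)$~MeV at a mass of 4.329~GeV~\cite{Shi:2023}, far above Table~\ref{tab:SS}. Equation~(\ref{eq:ceiling2}) shows how far a change of wave functions could close this gap. Suppose $\langle p^2\rangle\le0.44$~GeV$^2$ and $\mathcal I\ge0.984$, as holds for the $D$ and $D^*$ of Ref.~\cite{Qian:2026}. At that mass, and for any hybrid wave function,
\begin{equation}
\Gamma(1^{-+}\to D\bar D^*+\mathrm{c.c.})\le(0.082~\mathrm{GeV}^2)\;\alpha_s\langle\omega^{-1}\rangle .
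\end{equation}
For a gluon energy of 1~GeV and our $\alpha_s$, the limit is 44~MeV, half the lattice central value. For $\omega=0.45$~GeV it is 98~MeV and would have to be almost saturated. The lattice authors estimate that their method may have a systematic error of 40--50\% in the couplings, so no contradiction is established. A confirmed width near 88~MeV would indicate an important contribution from outside the present model.

\subsection{Limits of the calculation}

The inequalities above are exact within the model: one constituent gluon, first order in $g$, and quark-model mesons. They are not error bars on QCD. As in Refs.~\cite{Huang:2026,Farina:2020,Qian:2026}, the final mesons are not Lorentz boosted. This does not affect $V(r)$ or the threshold couplings in Eq.~(\ref{eq:SP}), and the omitted terms vanish as $m_c\to\infty$ at fixed $P$. For charm, however, the meson velocities reach 0.5, and these terms may change Table~\ref{tab:SS} by a factor of a few. We have not calculated them.

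The $D\bar D^*$ column assumes $\phi_D=\phi_{D^*}$. A difference in size adds a triplet amplitude, which can interfere with the singlet; it is very small in Ref.~\cite{Huang:2026} and is included in Eq.~(\ref{eq:ceiling2}). The numerical $S+P$ bounds assume a common oscillator size for $S$- and $P$-wave mesons. Charm-strange channels obey the same formulas and would add to the totals. We have not recomputed the masses, nor treated the states with an unexcited $1^{--}$ gluon.

\section{Summary and outlook}
\label{sec4}

The absence of $S+S$ decays of TE charmonium hybrids in the constituent gluon model comes from truncating the pair-creation vertex. With the complete vertex the model obeys the Born--Oppenheimer selection rules, and it predicts the transition potential that those rules leave undetermined.

At the masses of Ref.~\cite{Huang:2026}, the lowest four hybrids have $D^{(*)}\bar D^{(*)}$ widths of 3--8~MeV, and the $H_4$ states have widths above 2.4~MeV. Equations~(\ref{eq:ceiling}) and (\ref{eq:ceiling2}) limit what other wave functions can give. The complete vertex also more than halves the threshold rates into the broad $P$-wave doublet. We recommend searching for the $1^{-+}$ state in $P$-wave $D\bar D^*$ and $D^*\bar D^*$, in agreement with Ref.~\cite{Shi:2023}, and for the upper $2^{+-}$ state in the same channels in a $D$ wave.

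A natural next step is to boost the final mesons, for example with the methods of Ref.~\cite{Poplawski:2005}. Equation~(\ref{eq:V}) applies directly to $b\bar bg$ hybrids, where that correction is smaller. A lattice calculation of $\Sigma_u^-$ string breaking would test $V(r)$, and a calculation of the couplings to both $P$-wave doublets would test Eq.~(\ref{eq:relation}).

\end{document}
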